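\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
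\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\mult}{mult}

\title[Ulrich bundles on arithmetic varieties]{Ulrich bundles and Chow forms\\ on regular arithmetic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J60; Secondary 14G40, 14C05, 16G20}
\keywords{Ulrich bundle, arithmetic variety, bad reduction, Chow form.}

\begin{document}

\begin{abstract}
Does a projective scheme over the integers carry a single vector bundle which is Ulrich on all of its fibres? We prove that the answer is positive for every regular flat projective scheme, of any dimension, and for all sufficiently large powers of any ample line bundle. The fibres may be reducible and non-reduced. The same holds over rings of $S$-integers and over complete discrete valuation rings. The vanishing conditions are translated into the semistability of certain Kronecker modules, which at a prime of bad reduction is governed by the intersection form on the components of the fibre. As a consequence, in any sufficiently high Veronese embedding a power of the primitive Chow form is the determinant of a matrix of linear forms with integer coefficients.
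\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a Dedekind domain, $X$ a flat projective $R$-scheme of relative dimension $n\ge1$ and $L$ an ample line bundle on $X$. We call a non-zero vector bundle $\cE$ on $X$ an {\sl Ulrich bundle with respect to $L$} if
$$
H^j\big(X,\cE\otimes L^{-i}\big)=0\qquad\text{for all $j$ and for $1\le i\le n$.}
$$
By base change, this means that the restriction of $\cE$ to every fibre is Ulrich in the usual sense. The theory over a field is presented in \cite{ES03} and \cite{Be}. Over a general base, D. Krashen and M. Lieblich \cite{KL} describe such bundles as representations of a Clifford algebra; see also \cite{MM}.

D. Eisenbud and F.-O. Schreyer showed that an Ulrich bundle expresses a power of the Chow form as the determinant of a matrix of linear forms, and this led them to ask whether such bundles always exist \cite{ES03}. For a variety over $\QQ$, a formula of this kind may degenerate modulo some primes. An Ulrich bundle on a model over $\ZZ$ gives a formula which, like Sylvester's formula for the resultant, is valid in all characteristics at once.

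\medskip

Over a field, the existence problem has recently been clarified. C. Anghel found polarized complex surfaces with no Ulrich bundle \cite{An}, so that in general one has to pass to a power of $L$. Existence for large powers was proved for complex surfaces by I. Coskun and J. Huizenga \cite{CH}. For surfaces in positive characteristic it is due to J. Pine \cite{Pi}, who deduced existence for $L$ itself in that case. Finally, as reported in \cite[Section 1]{BMM}, I. Coskun and H. Nuer have proved existence for large powers on every integral Cohen--Macaulay projective variety. This leaves the arithmetic form of the problem.

\begin{question}\label{q}
Let $X$ be a regular scheme, flat and projective over $\ZZ$, and let $L$ be ample.
\begin{itemize}
\item[(a)] Does $X$ carry an Ulrich bundle with respect to $L^m$ for $m\gg0$?
\item[(b)] In the corresponding embeddings, has a power of the Chow form a linear determinantal representation over $\ZZ$?
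\end{itemize}
\end{question}

The results over fields do not answer this question. An Ulrich bundle on the generic fibre spreads out only away from finitely many primes, which depend on the bundle and on $m$. Conversely, all the closed fibres can carry Ulrich bundles while $X$ carries none (Remark \ref{rSharp}). Moreover, the fibres of bad reduction are in general neither irreducible nor reduced. We know of no earlier general existence theorem over $\ZZ$, even in the case of good reduction.

Our main result, proved in Section \ref{sUlrich}, answers Question \ref{q} (a) with no hypothesis on the fibres.

\medbreak
\noindent{\bf Theorem A.}
{\it Let $R$ be the ring of $S$-integers of a number field, or a complete discrete valuation ring. Let $X$ be a regular integral scheme, flat and projective over $R$ of relative dimension $n\ge1$, and let $L$ be an ample line bundle on $X$. Then there is an $m_0$ such that $X$ carries an Ulrich bundle with respect to $L^m$ for every $m\ge m_0$.}
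\medbreak

The answer to Question \ref{q} (b) follows from it (see Section \ref{sChow}).

\medbreak
\noindent{\bf Theorem B.}
{\it In the situation of Theorem A, assume that $R=\ZZ$ and that $X$ is embedded in $\bP^N_\ZZ$ with $\cO_X(1)\cong L^m$, $m\ge m_0$. Then a positive power of the primitive Chow form of $X$ is equal to the determinant of a matrix whose entries are $\ZZ$-linear forms in the Pl\"ucker coordinates.}
\medbreak

We also show that on an abelian scheme over $R$ with a symmetric ample line bundle no power is needed (Corollary \ref{cEndo}).

\medskip

The bundles of Theorem A are direct images of kernels of maps between sums of line bundles on a finite cover of $X$ which is also finite over $(\bP^1)^n$. The use of $(\bP^1)^n\to\bP^n$ goes back to \cite{ES09}; it produces lim Ulrich sequences in \cite{IMW} and weakly Ulrich bundles in \cite{Pi}. Each of the $n$ vanishing conditions can be achieved on a given fibre as soon as a certain Kronecker module is semistable. This step is in the spirit of Faltings' criterion for semistability \cite{Fa} and of its treatment in \cite{AK}. In Section \ref{sMult} we prove an inequality which gives semistability on the integral fibres, with a margin that is uniform in the prime. On a bad fibre the margin allows us to consider only the submodules defined by vertical divisors, and these are controlled by the twist constructed in Section \ref{sVertical}. The primes are then put together by the local-global principle of Rumely and Moret-Bailly, which was applied to the construction of finite morphisms onto $\bP^n$ in \cite{CMPT}. The theorem of Coskun and Nuer is not used, and we claim no novelty for what our argument gives over a field.

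\medbreak

{\bf Notation:}
We set $P:=(\bP^1)^n$. For $a\in\ZZ^n$ we denote by $\cG(a)$ the twist of a sheaf $\cG$ by the pull-back of $\cO_P(a_1,\dots,a_n)$. An integer $c$ also stands for the vector $(c,\dots,c)$. If $W$ is a subspace of a given non-zero finite-dimensional vector space $V$, we put $f(W):=\dim W/\dim V$.

\section{Multiplication maps on finite covers of $(\bP^1)^n$}\label{sMult}
In this section we show that multiplication by sections increases the relative dimension of any proper non-zero space of cohomology classes by a definite amount. We begin with a standard vanishing statement. Let $q(a)$ be the number of negative entries of $a\in\ZZ^n$.

\begin{lemma}\label{lVanishing}
Let $B$ be a noetherian scheme and $\cG$ a vector bundle on $P_B$. If all the $|a_l|$ are large enough, then on every fibre of $P_B\to B$ the bundle $\cG(a)$ has cohomology only in degree $q(a)$.
\end{lemma}
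\begin{proof}
We may assume that $B$ is affine. Take a left resolution of $\cG$ by finite sums of line bundles $\cO(-c)$. It remains exact on the fibres. When the $|a_l|$ are large, its first $n+1$ terms twisted by $a$ have cohomology only in degree $q(a)$, by the K\"unneth formula. This gives the vanishing above $q(a)$. The vanishing below $q(a)$ follows from the same argument for $\cG^\vee$ and Serre duality.
\end{proof}

\begin{definition}
An {\sl admissible pair} is a pair of vectors $a,b\in\ZZ^n$, depending on an integer $t\to+\infty$, such that $a=t\alpha+O(1)$ and $b=t\beta+O(1)$, where $\alpha,\beta\in\RR^n$ satisfy $\alpha_l<\beta_l$ and $\alpha_l\beta_l>0$ for all $l$. For $t\gg0$ we write $q:=q(a)=q(b)$.
\end{definition}

Let $I(a):=\prod_l I(a_l)$, where $I(a_l)=\{0,\dots,a_l\}$ if $a_l\ge0$ and $I(a_l)=\{a_l+1,\dots,-1\}$ if $a_l<0$. Fix a field $k$ and affine coordinates $x_1,\dots,x_n$ on $P_k$. The Laurent monomials $x^e$ with $e\in I(a)$ form a basis of the \v Cech cohomology group $H^q(P_k,\cO(a))$. For $g\in I(b-a)$, the section $x^g$ of $\cO(b-a)$ sends $x^e$ to $x^{e+g}$ if $e+g\in I(b)$, and to zero otherwise. Accordingly, for $\Sigma\subseteq I(a)$ we set
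$$
\Sigma^+:=\big(\Sigma+I(b-a)\big)\cap I(b).
$$

\begin{lemma}\label{lBox}
Let $(a,b)$ be admissible. There is $\gamma\in(0,1/2]$, depending only on $\alpha$ and $\beta$, such that the following holds for $t\gg0$. If $\Sigma$ has density $s$ in $I(a)$, then $\Sigma^+$ has density at least $s+\gamma s(1-s)$ in $I(b)$.
\end{lemma}
\begin{proof}
Let $n=1$. We may assume that $\Sigma\neq\emptyset$ and that $Q:=I(b)\setminus\Sigma^+$ is non-empty. If $\alpha>0$, then $|\Sigma^+|\ge|\Sigma|+b-a$, that is $|Q|\le|I(a)\setminus\Sigma|$. The claim follows because $|I(a)|/|I(b)|\to\alpha/\beta<1$. If $\alpha<0$, then $Q-I(b-a)$ is a subset of $I(a)\setminus\Sigma$ with at least $|Q|+b-a$ elements, whence $|\Sigma^+|\ge|\Sigma|$. The claim follows because $|I(b)|/|I(a)|\to\beta/\alpha<1$.

Now let $n>1$, and assume that $\gamma$ works both for the first factor and for the product of the other factors. Let $s(e)$ be the density of the slice of $\Sigma$ over $e\in I(a_1)$. For the uniform measure, this function has mean $s$ and variance $v\le s(1-s)$. Put $h(e):=s(e)+\gamma s(e)(1-s(e))$, and let $p_y$ be the density of $\{h>y\}$. Over each point of $\{h>y\}^+\subseteq I(b_1)$, the slice of $\Sigma^+$ has density greater than $y$. Integrating in $y$, we see that the density of $\Sigma^+$ is at least
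$$
\int_0^1\big(p_y+\gamma p_y(1-p_y)\big)\,dy=\mathbb E\,h+\frac\gamma2\,\mathbb E\,|h(e)-h(e')|,
$$
where $e,e'$ are independent. We have $\mathbb E\,h=s+\gamma(s(1-s)-v)$. Since $\gamma\le1/2$,
$$
\mathbb E\,|h(e)-h(e')|\ge\tfrac12\,\mathbb E\,|s(e)-s(e')|\ge\tfrac12\,\mathbb E\,(s(e)-s(e'))^2=v.
$$
The density is thus at least $s+\gamma s(1-s)-\gamma v/2$, and $\gamma/2$ works for the whole product.
\end{proof}

We pass from subspaces to sets by taking initial terms. Order $\ZZ^n$ lexicographically. For a subspace $W\subseteq H^q(P_k,\cO(a))^{\oplus d}$, let $\ini_e(W)\subseteq k^d$ consist of the coefficients of $x^e$ in those elements of $W$ which involve no smaller exponent. Then $\dim W=\sum_e\dim\ini_e(W)$. If $\theta$ is a $d\times d$ matrix of sections of some $\cO(c)$, then
\begin{equation}\label{eInitial}
\theta(0)\ini_e(W)\subseteq\ini_{e+g}(x^g\theta\,W)
\end{equation}
whenever $x^{e+g}$ is one of the basis monomials of the target.

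\begin{proposition}\label{pExpansion}
Let $B$ be a noetherian scheme, $p\colon\cY\to P_B$ a finite flat morphism of degree $d\ge1$, $\cM$ and $\cN$ line bundles on $\cY$, and $(a,b)$ an admissible pair. There are $\delta>0$ and $t_0$ with the following property. Let $t\ge t_0$, let $Y$ be any fibre of $\cY\to B$ which is an integral scheme, and let
$$
W\subseteq V:=H^q\big(Y,\cM(a)\big),\qquad W'\subseteq U:=H^q\big(Y,\cN(b)\big)
$$
be subspaces such that $\Hom_Y(\cM(a),\cN(b))\cdot W\subseteq W'$. Then
$$
f(W')-f(W)\ge\delta\min\{f(W'),1-f(W')\}.
$$
\end{proposition}
\begin{proof}
We may assume that $B$ is affine and connected. Put $\cK:=\cN\otimes\cM^{-1}$. Twisting $\cN$ and shifting $b$ by a constant, we may assume that $p_*\cK$ is generated by global sections $\sigma_0,\dots,\sigma_s$. These also generate $\cK$. By Lemma \ref{lVanishing} and the constancy of Euler characteristics,
\begin{equation}\label{eDim}
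\dim V=d\,|I(a)|+O(t^{n-1}),\qquad\dim U=d\,|I(b)|+O(t^{n-1}).
\end{equation}
Here and below all estimates are uniform in $Y$, $W$ and $W'$. Choose $\gamma$ as in Lemma \ref{lBox}, valid both for $(\alpha,\beta)$ and for $(-\beta,-\alpha)$.

\smallskip
{\sl Step 1: there is $\eta>0$ such that, for $t\gg0$, if $f(W)\le\eta$ then $f(W')\ge(1+\gamma/4)f(W)$.}

Fix $J$ with $(1+\gamma/2)J/(J+s)>1+\gamma/4$. Multiplication of polynomials of degree less than $J$ in a variable $y$ by $\sum_j\sigma_jy^j$ defines a map $\cO_\cY^{\oplus J}\to\cK^{\oplus J+s}$. It is injective at every point, hence locally split. Therefore $p_*\cM^{\oplus J}\to p_*\cN^{\oplus J+s}$ is injective with locally free cokernel. By Lemma \ref{lVanishing} applied to this cokernel, its twist by $a$ is injective on $H^q$ for $t\gg0$. It follows that $W_1:=\sum_j\sigma_jW\subseteq H^q(Y,\cN(a))$ satisfies
$$
\frac J{J+s}\dim W\le\dim W_1\le(s+1)\dim W.
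$$

Fix an embedding of $p_*\cN$ as a subbundle of some $\cO(c)^{\oplus d'}$. For the same reason it embeds $W_1$ in $H^q(\cO(a+c))^{\oplus d'}$ and $W'$ in $H^q(\cO(b+c))^{\oplus d'}$. For $j\ge1$ let $\Sigma_j:=\{e\mid\dim\ini_e(W_1)\ge j\}\subseteq I(a+c)$. Then $\sum_j|\Sigma_j|=\dim W_1$, so each $\Sigma_j$ has density at most $1/2$ if $\eta$ is small. By \eqref{eInitial}, $\dim\ini_e(W')\ge j$ for $e\in\Sigma_j^+$. Lemma \ref{lBox} yields
$$
\dim W'\ge\sum_j|\Sigma_j^+|\ge\Big(1+\frac\gamma2\Big)\frac{|I(b+c)|}{|I(a+c)|}\dim W_1,
$$
and the assertion follows from \eqref{eDim} and the choice of $J$.

\smallskip
{\sl Step 2: after decreasing $\eta$, for $t\gg0$, if $1-f(W')\le\eta$ then $1-f(W)\ge(1+\gamma/4)(1-f(W'))$.}

Step 1 used only that $\cM$ is a coherent sheaf with $p_*\cM$ locally free of rank $d$, and that $\cN=\cM\otimes\cK$. Hence it applies to the $\cO_\cY$-modules $(p_*\cN)^\vee$ and $(p_*\cM)^\vee=(p_*\cN)^\vee\otimes\cK$, with the admissible pair $(-b-2,-a-2)$. By Serre duality the cohomology groups in question are $U^\vee$ and $V^\vee$, and the multiplication maps send $(W')^\perp$ into $W^\perp$.

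\smallskip
{\sl Step 3: $f(W')\ge f(W)+\gamma f(W)(1-f(W))-o(1)$.}

Extend the ground field of $Y$ to the function field $k$ of $P$. The generic point of $P$ becomes a rational point $z$, and the fibre of $p$ over $z$ is the spectrum of a field, because $Y$ is integral. Take coordinates centred at $z$. Fix $c$, independent of $Y$, such that $(p_*\cM)(c)$ and $(p_*\cN)^\vee(c)$ are globally generated. On $P_k$ there are then maps
$$
u\colon\cO(-c)^{\oplus d}\to p_*\cM,\qquad v\colon p_*\cN\to\cO(c)^{\oplus d}
$$
which are isomorphisms at $z$. For a section $\sigma$ of $\cK$ put $\theta_\sigma:=v\sigma u$. The sections of $\cK$ surject onto the fibre of $p_*\cK$ at $z$, and the fibres of $p_*\cM$, $p_*\cN$, $p_*\cK$ at $z$ are one-dimensional over the field just mentioned. Consequently
\begin{equation}\label{eTransitive}
\{\theta_\sigma(0)w\mid\sigma\in H^0(\cK)\}=k^d\qquad\text{for every non-zero $w\in k^d$,}
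\end{equation}
and some $\theta_\sigma(0)$ is invertible. By \eqref{eInitial}, such a $\theta_\sigma$ has rank at least $d\,|I(a-c)\cap I(a+c)|$ on $H^q(\cO(a-c))^{\oplus d}$. So the same is true of $u\colon H^q(\cO(a-c))^{\oplus d}\to V$, whose cokernel thus has dimension $O(t^{n-1})$.

Let $W_0:=u^{-1}(W)$, so that $\dim W_0\ge\dim W-O(t^{n-1})$. The set $\Sigma$ of those $e\in I(a)\cap I(a-c)$ for which $\ini_e(W_0)\ne0$ has density at least $f(W)-o(1)$ in $I(a)$. We have $x^g\theta_\sigma W_0\subseteq v(W')$ for all $\sigma$ and all $g\in I(b-a)$. By \eqref{eInitial} and \eqref{eTransitive}, $\ini_e(v(W'))=k^d$ for every $e\in\Sigma^+\cap I(b+c)$. Thus $\dim W'\ge d\,|\Sigma^+|-O(t^{n-1})$, and we apply Lemma \ref{lBox}.

\smallskip
Steps 1 and 2 prove the proposition when $f(W)\le\eta$ or $f(W')\ge1-\eta$. In the remaining case, for $t\gg0$, Step 3 first gives $f(W)\le1-\eta/2$ and then $f(W')-f(W)\ge\gamma\eta^2/4$.
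\end{proof}

\section{Vertical divisors and fibres of bad reduction}\label{sVertical}
We now construct a vector bundle on $X$ whose restriction to a fibre is never destabilized by a vertical divisor. Twisting by components of the fibre in order to achieve semistability is a classical device for degenerating curves; see \cite{OS}, and \cite{La} for the general principle.

From now on $R$, $X$ and $L$ are as in Theorem A. The ring $H^0(X,\cO_X)$ is a normal domain, finite over $R$, hence it is a ring of the same kind. The definition of an Ulrich bundle is not affected if we replace $R$ by it. We may therefore assume that the fibres are geometrically connected. Then only finitely many fibres fail to be integral, since over a number field the generic fibre is smooth and geometrically integral.

Fix $h\ge1$ such that $H:=L^h$ is very ample. If $G$ is a coherent sheaf on a closed fibre $F$, we write its Hilbert polynomial as
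$$
\chi\big(G\otimes H^y\big)=\sum_{j=0}^nd_j(G)\binom{y+n-j}{n-j},
$$
and we set $\mu(G):=d_1(G)/d_0(G)$ when $d_0(G)>0$. Since $X$ is regular, the components of $F$ are Cartier divisors; in particular they are Cohen--Macaulay. For a vector bundle $M$ on $X$ and a divisor $0\le Z\le F$ we put
$$
M^Z:=M(-Z)/M(-F)=\ker\big(M|_F\to M|_Z\big).
$$

\begin{proposition}\label{pBalanced}
There is a non-zero direct sum $M$ of line bundles on $X$ with the following property. Let $M'=M\otimes L^j$ with $j\in\ZZ$, let $F$ be a closed fibre and let $0\le Z<F$. Then either $\mu(M'^Z)<\mu(M'|_F)$, or the Hilbert polynomials of $M'^Z$ and $M'|_F$ are proportional.
\end{proposition}
\begin{proof}
For divisors $D,D'$ supported on $F$, let $D\cdot D'$ be the degree of $c_1(\cO_X(D))\,c_1(H)^{n-1}$ on the cycle $D'$. This pairing is symmetric and $F\cdot D=0$ for all $D$. The product of two distinct components is positive if they meet, and zero otherwise. As $F$ is connected, Zariski's lemma shows that the pairing is negative semidefinite on $\QQ$-divisors, with kernel $\QQ F$.

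For $Z$ effective we have $d_1(\cO_Z(D))=d_1(\cO_Z)+D\cdot Z$. The sequences
$$
0\longrightarrow\cO_{Z'}(-Z)\longrightarrow\cO_{Z+Z'}\longrightarrow\cO_Z\longrightarrow0
$$
then show that
$$
Z\longmapsto\mu(\cO_F)\,d_0(\cO_Z)-d_1(\cO_Z)-\tfrac12Z\cdot Z
$$
is additive. This linear form vanishes at $F$, so it is equal to $Z\mapsto E_F\cdot Z$ for some $\QQ$-divisor $E_F$ supported on $F$. If $F$ is integral we take $E_F=0$. Let $E:=\sum_FE_F$, choose $\ell\ge1$ such that $\ell E$ is integral, and set $M:=\cO_X^{\oplus\ell-1}\oplus\cO_X(\ell E)$. For $0<Z\le F$ we obtain
$$
\mu(M|_Z)=\frac{d_1(\cO_Z)+E_F\cdot Z}{d_0(\cO_Z)}=\mu(\cO_F)-\frac{Z\cdot Z}{2\,d_0(\cO_Z)}.
$$
Twisting by $L^j$ adds $j/h$ to all slopes. Hence, if $Z\notin\QQ F$, the quotient $M'|_Z$ of $M'|_F$ has larger slope than $M'|_F$, and the kernel $M'^Z$ has smaller slope.

If $Z\in\QQ F$, then $Z$ and $F$ are multiples of one effective divisor $F_0$, and $\cO_X(F_0)|_{F_0}$ is a torsion line bundle. Both $M'^Z$ and $M'|_F$ are successive extensions of sheaves $M'(-iF_0)|_{F_0}$, which all have the same Hilbert polynomial.
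\end{proof}

\section{Ulrich bundles and Kronecker modules}\label{sUlrich}
This section contains the proof of Theorem A. It rests on two known results. The first one is the description of semistable Kronecker modules by determinants; in this form, over any infinite field, it can be found in \cite{IQS}. See also \cite{DM}.

\begin{theorem}\label{tBlowUp}
Let $V$ and $U$ be vector spaces of the same finite dimension over an infinite field, and let $\mathcal H\subseteq\Hom(V,U)$ be a linear subspace. Assume that $\dim(\mathcal H\cdot W)\ge\dim W$ for every subspace $W\subseteq V$. Then, for some $\nu\ge1$, there is an isomorphism $V^{\oplus\nu}\to U^{\oplus\nu}$ given by a matrix with entries in $\mathcal H$.
\end{theorem}

The second one is the local-global principle of \cite{Ru} and \cite[Th\'eor\`eme 1.7]{MB}.

\begin{theorem}\label{tRumely}
Let $R$ be the ring of $S$-integers of a number field $K$. Let $\Omega$ be an irreducible separated scheme of finite type which surjects onto $\Spec R$ and has geometrically irreducible generic fibre. Then $\Omega(R')\neq\emptyset$, where $R'$ is the integral closure of $R$ in some finite extension of $K$.
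\end{theorem}

We first introduce the covers of $X$ on which we work. Embed $X$ in a projective space over $R$ by means of $H$. In the affine space of $(n+1)$-tuples of linear forms, let $T$ be the open subscheme of those with no common zero on the corresponding fibre of $X$. It surjects onto $\Spec R$. The universal projection $\pi\colon X_T\to\bP^n_T$ is finite, and it is flat because the fibres of $X$ are Cohen--Macaulay of pure dimension $n$. Let $\rho\colon P\to\bP^n$ be the finite flat morphism given by multiplication of binary linear forms, for which $\rho^*\cO(1)=\cO_P(1)$. Put
$$
\cY:=X_T\times_{\bP^n_T}P_T.
$$
It is finite and flat over both factors, and the pull-back of $H$ to $\cY$ is $\cO_\cY(1)$. For a sheaf $G$ on $X$ we denote by $G[a]$ its pull-back to $\cY$ twisted by $a\in\ZZ^n$.

For a maximal ideal $\fp$ of $R$, let $F$ be the fibre of $X$ over $\fp$, let $k$ be the function field of $T\otimes R/\fp$, and let $Y_\fp$ be the fibre of $\cY$ over $\Spec k$. It is flat over $F$. We also write $G[a]$ for the twisted pull-back to $Y_\fp$ of a sheaf $G$ on $F$.

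\begin{lemma}\label{lIntegral}
For every irreducible component $C$ of $F$, with its reduced structure, the inverse image $Y_C\subseteq Y_\fp$ of $C$ is integral, and it is finite and flat over $P_k$.
\end{lemma}
\begin{proof}
The condition that the value of a tuple of linear forms at $x\in X$ lie on a given line of the affine $(n+1)$-space consists of $n$ independent linear equations. Thus $\cY$ is an open subscheme of a vector bundle over $X\times_RP$, and the inverse image of $C$ in $\cY$ is integral. The scheme $Y_C$ is its generic fibre over $T\otimes R/\fp$, and is non-empty, so it is integral too. Since $C$ is Cohen--Macaulay of dimension $n$, the scheme $C_k$ is flat over $\bP^n_k$.
\end{proof}

Put $\chi_0(a):=\prod_l(a_l+1)$ and $\chi_{j+1}(a):=\chi_j(a)-\chi_j(a-1)$. For a coherent sheaf $G$ on $F$, the class of $\pi_*G_k$ in the Grothendieck group of $\bP_k^n$ is $\sum_jd_j(G)[\cO_{\bP^{n-j}}]$. Therefore
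\begin{equation}\label{eChi}
\chi\big(Y_\fp,G[a]\big)=\sum_{j=0}^nd_j(G)\chi_j(a).
\end{equation}

Next we choose the numerical data. For $\alpha\in\RR^n$ set $\Pi_i(\alpha):=\prod_l|\alpha_l-i|$. Define $\alpha^1,\dots,\alpha^n,\beta\in\RR^n$ by
$$
\alpha^j_j=j+\tfrac13,\qquad\alpha^j_l=l+\epsilon\quad(l\ne j),\qquad\beta_l=l+\tfrac23.
$$
For $\epsilon=0$ the matrix $(\Pi_i(\alpha^j))_{1\le i,j\le n}$ is diagonal with positive diagonal entries. We fix $\epsilon\in(0,1/3)$ so small that this matrix is invertible and the solution of
\begin{equation}\label{eLimit}
\sum_jw_j\Pi_i(\alpha^j)=\Pi_i(\beta),\qquad1\le i\le n,
\end{equation}
has all $w_j>0$. Let $a^j:=\lfloor t\alpha^j\rfloor$ and $b:=\lfloor t\beta\rfloor$. For $1\le i\le n$ the pair $(a^j-it,\,b-it)$ is admissible, with $q=i-1$.

Write $m=ht+r$ with $0\le r<h$. It suffices to prove Theorem A for fixed $r$ and $t\gg0$. Let $M$ be as in Proposition \ref{pBalanced} and put $M_i:=M\otimes L^{-ir}$. Consider the linear system
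\begin{equation}\label{eExact}
\sum_jw_j(t)\,\chi\big(Y_\fp,M_i[a^j-it]\big)=\chi\big(Y_\fp,M_i[b-it]\big),\qquad1\le i\le n.
\end{equation}
By \eqref{eChi} it does not depend on $\fp$, and after rescaling its equations it converges to \eqref{eLimit}. Hence for $t\gg0$ it has a positive rational solution, and $w_j(t)\to w_j$. Let $N_t$ be a common denominator of the $w_j(t)$, and define the following sums of line bundles on $\cY$:
$$
\cA:=\bigoplus_jM[a^j]^{\oplus N_tw_j(t)},\qquad\cB:=M[b]^{\oplus N_t}.
$$
Note that $M[a]\otimes L^{-im}=M_i[a-it]$. For a coherent sheaf $G$ on $F$ we set
$$
\Lambda_i(G):=(-1)^{i-1}\Big(\sum_jw_j(t)\chi\big(G[a^j-it]\big)-\chi\big(G[b-it]\big)\Big).
$$

\begin{lemma}\label{lNumerical}
For $t\gg0$ we have $\rk\cA>\rk\cB$, and $\Lambda_i(M_i^Z)\le0$ for all $i$, all closed fibres $F$ and all $0\le Z\le F$.
\end{lemma}
\begin{proof}
By \eqref{eChi}, $\Lambda_i(G)=\sum_j\lambda_jd_j(G)$, with coefficients depending only on $i$ and $t$. We have $\lambda_j=O(t^{n-2})$ for $j\ge2$. If $a=t\alpha+O(1)$ and no $\alpha_l$ vanishes, then
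$$
\chi_1(a)=t^{n-1}\Big(\prod_l\alpha_l\Big)\sum_l\frac1{\alpha_l}+O(t^{n-2}).
$$
Together with \eqref{eLimit}, this gives $\lambda_1=\kappa_it^{n-1}+o(t^{n-1})$, where
$$
\kappa_i:=\sum_jw_j\Pi_i(\alpha^j)\sum_l\Big(\frac1{\alpha^j_l-i}-\frac1{\beta_l-i}\Big).
$$
The numbers $\alpha^j_l-i<\beta_l-i$ have the same sign, so $\kappa_i>0$ for every $i$.

By \eqref{eExact}, $\Lambda_i(M_i|_F)=0$. Thus $\Lambda_i(G)=0$ if the Hilbert polynomial of $G$ is proportional to that of $M_i|_F$. In general, eliminating $\lambda_0$, we find
$$
\Lambda_i(G)=d_0(G)\big(\mu(G)-\mu(M_i|_F)\big)\kappa_it^{n-1}+o(t^{n-1}).
$$
There are only finitely many pairs $(F,Z)$ with $0<Z<F$, so the inequalities follow from Proposition \ref{pBalanced}.

Finally, by \eqref{eLimit} the polynomial $\sum_jw_j\prod_l(\alpha^j_l-y)-\prod_l(\beta_l-y)$ vanishes at $y=1,\dots,n$. It is therefore equal to $(\sum_jw_j-1)\prod_l(l-y)$. Differentiating at $y=1$ we get $(n-1)!\,(\sum_jw_j-1)=\kappa_1>0$, which proves the assertion on the ranks.
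\end{proof}

By Lemma \ref{lVanishing} over $T$, for $t\gg0$ the bundles $\cA\otimes L^{-im}$ and $\cB\otimes L^{-im}$ have cohomology only in degree $i-1$ on every fibre of $\cY\to T$. By \eqref{eExact} the two cohomology groups have the same dimension. We can now prove the central statement.

\begin{proposition}\label{pSemistable}
For $t\gg0$ the following holds for every maximal ideal $\fp$ and every $1\le i\le n$. Put
$$
V:=H^{i-1}\big(Y_\fp,\cA\otimes L^{-im}\big),\quad U:=H^{i-1}\big(Y_\fp,\cB\otimes L^{-im}\big),\quad\mathcal H:=\Hom_{Y_\fp}(\cA,\cB).
$$
Then $\dim(\mathcal H\cdot W)\ge\dim W$ for every subspace $W\subseteq V$.
\end{proposition}
\begin{proof}
Let $W':=\mathcal H\cdot W$ and suppose that $\dim W>\dim W'$. The space $W'$ is stable under $\End(\cB)$, and it does not change if we replace $W$ by $\End(\cA)\cdot W$. We may thus assume that $W=\bigoplus W_\xi$ and $W'=\bigoplus W'_\zeta$, according to the decompositions of $\cA\otimes L^{-im}$ and $\cB\otimes L^{-im}$ into line bundles $\cA_\xi$ and $\cB_\zeta$. These have the form
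\begin{equation}\label{eSummands}
\cA_\xi=Q[a^j-it],\qquad\cB_\zeta=Q'[b-it],
\end{equation}
where $Q,Q'$ are summands of $M_i$. So, although their number depends on $t$, only finitely many types occur.

If $F$ is integral, then so is $Y_\fp$. Proposition \ref{pExpansion} with $B=T$ gives $f(W_\xi)\le f(W'_\zeta)$ for all $\xi,\zeta$, once $t$ exceeds a bound independent of $\fp$. Since $\dim V=\dim U$, this is a contradiction. Only finitely many primes remain, and we may now fix $\fp$. The estimates below are uniform in $W$.

\smallskip
{\sl Step 1: the filtration by vertical divisors.}
For $0\le D\le F$, let $V^D$ and $U^D$ be the cohomology groups defined as $V$ and $U$, with $M_i^D$ in place of $M_i$. We call {\sl edge} a pair $(D,C)$, where $C$ is a component of $F$ and $0\le D<D+C\le F$. For each edge, $M_i^D/M_i^{D+C}=M_i(-D)|_C$. By Lemmas \ref{lIntegral} and \ref{lVanishing}, the twisted pull-backs of these quotients have cohomology only in degree $i-1$. It follows that $V^D\subseteq V$ and $U^D\subseteq U$, that these subspaces are respected by $\mathcal H$, and that
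\begin{equation}\label{eVertical}
\dim V^D-\dim U^D=N_t\,\Lambda_i(M_i^D)\le0
\end{equation}
by Lemma \ref{lNumerical}. Moreover
$$
V^D/V^{D+C}=\bigoplus_\xi H^{i-1}\big(Y_C,\cA_\xi(-D)\big),\qquad U^D/U^{D+C}=\bigoplus_\zeta H^{i-1}\big(Y_C,\cB_\zeta(-D)\big).
$$
Let $v=v(D,C)$ and $u=u(D,C)$ be the dimensions of these two spaces. By \eqref{eChi} and \eqref{eLimit},
\begin{equation}\label{eSame}
v/(N_tt^n)\text{ and }u/(N_tt^n)\text{ tend to the same positive limit.}
\end{equation}

Let $\gr W=\bigoplus\gr W_\xi$ be the image of $W\cap V^D$ in $V^D/V^{D+C}$, and define $\gr W'$ in the same way. Put
$$
s=s(D,C):=\max_\xi f(\gr W_\xi),\qquad s'=s'(D,C):=\min_\zeta f(\gr W'_\zeta),
$$
and let $\varepsilon=\varepsilon(D,C)\in\{0,1\}$ be an integer nearest to $s'$. For $t\gg0$ every homomorphism $\cA_\xi\to\cB_\zeta$ on $Y_C$ extends to $Y_\fp$, again by Lemma \ref{lVanishing}. So Proposition \ref{pExpansion} applies to $Y_C$, and there is a fixed $\delta>0$ with
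\begin{equation}\label{eMargin}
s'-s\ge\delta\,|s'-\varepsilon|.
\end{equation}

\smallskip
{\sl Step 2: on each edge the subspaces are almost zero or almost everything.}
For $t\gg0$ we have $|v-u|\le\delta v/2$. Using \eqref{eMargin} we obtain
\begin{align*}
\dim\gr W-\dim\gr W'\le sv-s'u&=\varepsilon(v-u)+(s'-\varepsilon)(v-u)-(s'-s)v\\
&\le\varepsilon(v-u)-\tfrac12(s'-s)v.
\end{align*}
Summing over the edges of any maximal chain of divisors from $0$ to $F$ gives
\begin{equation}\label{eChain}
0<\dim W-\dim W'\le\sum\varepsilon(v-u)-\tfrac12\sum(s'-s)v.
\end{equation}
The first sum is $o(N_tt^n)$ by \eqref{eSame}, and the terms of the second one are non-negative. Every edge belongs to some maximal chain, hence $s'-s=o(1)$ on every edge. By \eqref{eMargin},
\begin{equation}\label{eRound}
s=\varepsilon+o(1),\qquad s'=\varepsilon+o(1).
\end{equation}

\smallskip
{\sl Step 3: if $(D,C)$ and $(D',C)$ are edges with $\mult_CD'\ge\mult_CD$, then $\varepsilon(D',C)\ge\varepsilon(D,C)$.}
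Let $D''$ be the positive part of $D'-D$, and let $\cA_\xi$, $\cB_\zeta$ be as in \eqref{eSummands}. Write $a:=a^j-it$. For a fixed large $c$, the line bundle $Q^{-1}\otimes Q'\otimes H^c(-D'')$ on $X$ has a section $\sigma$ which does not vanish identically on $C$. It defines a map $Q\to Q'\otimes H^c$ which sends $Q(-D)$ into $Q'\otimes H^c(-D')$, and $Q(-D-C)$ into $Q'\otimes H^c(-D'-C)$. Since $D+D''$ and $D'$ have the same multiplicity along $C$, the induced map of line bundles
$$
Q(-D)[a]\longrightarrow Q'(-D')[a+c]
$$
on $Y_C$ is injective. Its cokernel is the twist by $a$ of a fixed sheaf of dimension less than $n$, so its cohomology has dimension $O(t^{n-1})$. Let $W_1$ be the image under $\sigma$ of the space $\gr W_\xi$ attached to $(D,C)$. Then $f(W_1)\ge f(\gr W_\xi)-o(1)$.

Every homomorphism $Q'[a+c]\to\cB_\zeta$ on $Y_C$ extends to $Y_\fp$, and composing the extension with $\sigma$ we get an element of $\mathcal H$. Hence all these homomorphisms send $W_1$ into the space $\gr W'_\zeta$ attached to $(D',C)$. By Proposition \ref{pExpansion}, $f(\gr W'_\zeta)\ge f(W_1)$. As $\xi$ and $\zeta$ are arbitrary, $s'(D',C)\ge s(D,C)-o(1)$, and the assertion follows from \eqref{eRound}.

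\smallskip
By Step 3, $\varepsilon(D,C)$ depends only on $C$ and on $\mult_CD$, and it is non-decreasing in the latter. So there is a divisor $0\le Z\le F$ such that $\varepsilon(D,C)=1$ exactly when $\mult_CD\ge\mult_CZ$. Take a maximal chain passing through $Z$. Along it, $\varepsilon=0$ on the edges before $Z$ and $\varepsilon=1$ on the edges after $Z$. Now \eqref{eChain} gives $\dim V^Z-\dim U^Z>0$, contradicting \eqref{eVertical}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix $t$ so large that the preceding statements hold, that $L^m$ is very ample, and that $\cA^\vee\otimes\cB$ has no higher cohomology on the fibres of $\cY\to T$. For each $\nu\ge1$, the homomorphisms $\varphi\colon\cA^{\oplus\nu}\to\cB^{\oplus\nu}$ on these fibres are then parameterized by a vector bundle over $T$. Let $\Omega_\nu$ be the open subscheme of its total space where $H^{i-1}(\varphi\otimes L^{-im})$ is an isomorphism for all $1\le i\le n$.

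Let $\fp$ be a maximal ideal. By Proposition \ref{pSemistable} and Theorem \ref{tBlowUp}, each of the $n$ conditions can be met on $Y_\fp$ for some $\nu$, and hence for all its multiples. Non-empty open subsets of an affine space intersect, so $\fp$ lies in the image of $\Omega_\nu$ for all sufficiently divisible $\nu$. Since $\Omega_\nu$ is smooth over $R$, this image is open. By quasi-compactness some $\Omega_\nu$ surjects onto $\Spec R$.

It follows that $\Omega_\nu$ has a point with values in a Dedekind domain $R'$ which is finite and flat over $R$. For a ring of $S$-integers this is Theorem \ref{tRumely}. For a complete discrete valuation ring, choose a closed point of the smooth special fibre with separable residue field, and lift it by Hensel's lemma.

We have obtained a finite flat cover $Y'\to X$ and a two-term complex $\Phi=[\cA^{\oplus\nu}\xrightarrow{\varphi}\cB^{\oplus\nu}]$ on $Y'$, in degrees $0$ and $1$, such that
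$$
R\Gamma\big(Y',\Phi\otimes L^{-im}\big)=0\qquad\text{for }1\le i\le n.
$$
Let $\cE$ be the direct image of $\ker\varphi$ on $X$. It has positive rank by Lemma \ref{lNumerical}, and it is flat over $R$ because it is torsion-free.

After a faithfully flat base change on $R'$, the line bundle $L^m$ defines a finite morphism $\psi\colon Y'\to\bP^n$. The twists of $\psi_*\Phi$ by $-1,\dots,-n$ are acyclic, so Beilinson's resolution of the diagonal gives $\psi_*\Phi\cong R\Gamma(\Phi)\otimes\cO_{\bP^n}$ in the derived category. Taking cohomology in degree $0$, we get $\psi_*\ker\varphi\cong H^0(\ker\varphi)\otimes\cO_{\bP^n}$. Thus
$$
R\Gamma\big(X,\cE\otimes L^{-im}\big)=0\qquad\text{for }1\le i\le n.
$$

It remains to check that $\cE$ is locally free. By flatness the same vanishings hold on each closed fibre $F$. So, after extending the residue field, $\cE|_F$ has trivial direct image under a finite projection to $\bP^n$, and it has depth $n$ at every closed point. Hence $\cE$ has depth $n+1$ at every closed point of $X$. Since $X$ is regular of dimension $n+1$, we conclude by the Auslander--Buchsbaum formula.
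\end{proof}

\section{Integral Chow forms and abelian schemes}\label{sChow}
In this last section we derive some consequences of Theorem A, starting with Theorem B. Let $X\subseteq\bP^N_\ZZ$ be as in that statement, and let $\mathbb G$ be the Grassmannian over $\ZZ$ of $(n+1)$-dimensional spaces of linear forms. The Chow form of $X_\QQ$ is a section of $\cO_{\mathbb G_\QQ}(\deg X_\QQ)$, defined up to a scalar. The {\sl primitive Chow form} $\mathrm{Ch}_X$ is the multiple, unique up to sign, which is defined over $\ZZ$ and is non-zero modulo every prime.

\begin{proof}[Proof of Theorem B]
We carry out over $\ZZ$ the construction of \cite{ES03}. Let $\cE$ be an Ulrich bundle with respect to $\cO_X(1)$. On each fibre, $\cE$ has cohomology only in degree $0$ and $\cE(-n-1)$ only in degree $n$, both of dimension $\rk\cE\cdot\deg X_\QQ$. Hence the corresponding groups over $\ZZ$ are free of that rank.

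Let $\mathcal S$ be the tautological subbundle on $\mathbb G$. Tensor the Koszul complex of $\mathcal S\boxtimes\cO_X(-1)\to\cO_{\mathbb G\times X}$ with $\cE$ and take the derived direct image on $\mathbb G$. Only the two extreme terms contribute, and the result is represented by a map
$$
\Psi\colon H^n\big(X,\cE(-n-1)\big)\otimes\cO_{\mathbb G}(-1)\longrightarrow H^0\big(X,\cE\big)\otimes\cO_{\mathbb G}.
$$
This is a square matrix of $\ZZ$-linear forms in the Pl\"ucker coordinates. By \cite[Theorem 0.3]{ES03}, $\det\Psi$ is a rational multiple of $\mathrm{Ch}_X^{\rk\cE}$.

The Koszul complex is exact over the open set of spaces of linear forms with no common zero on $X$, so $\Psi$ is invertible there. This open set meets every fibre of $\mathbb G\to\Spec\ZZ$. Thus $\det\Psi$ is non-zero modulo every prime, and so is $\mathrm{Ch}_X^{\rk\cE}$. The two differ at most by a sign, which we absorb in a row of $\Psi$.
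\end{proof}

In the presence of a polarized endomorphism one can return to the original line bundle.

\begin{corollary}\label{cEndo}
Let $R$, $X$, $L$ be as in Theorem A. Assume that there is an $R$-morphism $\phi\colon X\to X$ such that $\phi^*L\cong L^c$ locally over $\Spec R$, for some $c\ge2$. Then $X$ carries an Ulrich bundle with respect to $L$. In particular, every abelian scheme of positive relative dimension over $R$ carries an Ulrich bundle with respect to any symmetric ample line bundle.
\end{corollary}
\begin{proof}
The morphism $\phi$ is finite and surjective, hence flat because $X$ is regular. For $j\gg0$ let $\cE$ be Ulrich with respect to $L^{c^j}$. By the projection formula, the vector bundle $\phi^j_*\cE$ is Ulrich with respect to $L$. On an abelian scheme we take for $\phi$ the multiplication by $2$.
\end{proof}

\begin{remark}\label{rSharp}
In general the power in Theorem A cannot be removed, even if $X$ is smooth over $R$ and $L$ is very ample. The surfaces of \cite{An} satisfy $L^2<K^2-8\chi(\cO)$, and in characteristic zero this excludes Ulrich bundles by Bogomolov's inequality. The condition is numerical. So, by specializing to a number field and spreading out, we obtain a smooth projective family of surfaces over a ring of $S$-integers with no Ulrich bundle with respect to $L$. On the other hand, every closed fibre of this family carries such a bundle by \cite[Theorem 1.1]{Pi}.
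\end{remark}

\end{document}
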